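\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}

\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\dd}{{\mathbf{d}}}
\newcommand{\ee}{{\mathbf{e}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On the identifiability of binary Segre--Veronese products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every Segre--Veronese embedding $X$ of a product of $m$ copies of $\PP^1$, and for every $k$, we decide whether $X$ is $k$-identifiable. In particular, a Segre product of $m>5$ arbitrary curves, spanning $\PP^r$, is $k$-identifiable if and only if $mk+m+k<r$.
\end{abstract}

\subjclass[2020]{14N07, 14N05, 62H17}
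\maketitle

\section{Introduction}

This paper deals with the secant varieties of $(\PP^1)^m$, embedded by the complete linear system of any multidegree $\dd=(d_1,\dots,d_m)$, $d_i\geq1$. We denote the image by $X_\dd\subset\PP^{N-1}$, where $N=\prod(d_i+1)$. In Algebraic Statistics, its secant varieties describe mixtures of products of binomial distributions. A variety $X$ is {\it $k$-identifiable} if a general point of the secant variety $S^k(X)$ lies in the span of a unique set of $k+1$ points of $X$.

The dimension of $S^k(X_\dd)$ was found by Catalisano, Geramita and Gimigliano \cite{CGG2} for the Segre embedding, and by Laface and Postinghel \cite{LP} for all $\dd$. A count of parameters excludes identifiability when $(k+1)(m+1)>N$. We settle all the other cases. Multidegrees are taken up to order, and exponents denote repeated entries.

\begin{Thm}\label{main}
Let $k\geq1$ and $h=k+1$.

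{\rm(a)} If $h(m+1)<N$, then $X_\dd$ is $k$-identifiable, and is not $k$-weakly defective, unless $(\dd;h)$ is one of the following six pairs, for which $X_\dd$ is not $k$-identifiable:
\begin{equation}\label{six}
(4,4;8),\ (2,2,2;6),\ (2,2,4;11),\ (1^4;3),\ (1,1,2,2;7),\ (1^5;5).
\end{equation}

{\rm(b)} If $h(m+1)=N$, then $X_\dd$ is $k$-identifiable if and only if $m=1$, or $\dd=(1,d)$, or $\dd$ is $(2,d)$ or $(1,1,d)$ with $d$ odd.
\end{Thm}

For more than five factors no exception is left, and the factors need not be rational normal curves.

\begin{Cor}\label{curves}
Let $X\subset\PP^r$ be the Segre product of $m>5$ irreducible non-degenerate curves. Then $X$ is $k$-identifiable if and only if $mk+m+k<r$.
\end{Cor}

Let us compare with earlier work. For the Segre embedding of $m>5$ lines, Bocci and Chiantini \cite{BC} proved identifiability for $h\leq 2^{m-1}/m$, and conjectured it for $h\leq 2^m/(m+1)$. Their bound was improved in \cite{BCO}, and then by Casarotti and Mella \cite{CM1}, who reached $h<\lfloor 2^m/(m+1)\rfloor$. For $m\leq13$, the whole range $h<2^m/(m+1)$ was checked by computer in \cite{COV1}. By Corollary \ref{curves}, the conjecture holds whenever the inequality is strict, and fails whenever it is an equality.

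For arbitrary $\dd$, the best result we know is due to Massarenti and Mella \cite{MM}, who prove identifiability for $h<\lfloor N/(m+1)\rfloor$. This leaves out the last value of $h$, where all the exceptions \eqref{six} occur. For sufficiently large degrees, (a) follows from a theorem of Ballico \cite{B}. The pair $(1^4;3)$ is defective, while $(1^5;5)$ appears in \cite{BC} and $(2,2,2;6)$ in \cite{MM}. These two, like $(4,4;8)$, are explained by elliptic curves. We have not found $(2,2,4;11)$ and $(1,1,2,2;7)$ in the literature. Part (b) is proved in \cite{CM2} when all $d_i\geq3$ and $h>2m$, and surfaces fall under the classification of Ciliberto and Russo \cite{CR}. Thus Theorem \ref{main} is the analogue, for products of lines, of the theorems of \cite{COV2} and \cite{GM} on Veronese varieties.
\smallskip

Our method starts from the theorem of \cite{LP}, and produces hypersurfaces with nodes at $h$ general points. The main step cuts one degree into two parts, and moves the two resulting linear systems by independent automorphisms. This essentially reduces the problem to degrees $1$ and $2$. There we use degenerations which leave some simple base points free to move. No computer calculation is needed, beyond those in the results we quote. The exceptional cases are discussed in the last section. We do not treat factors of higher dimension.

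\section{Geometric background}\label{background}

We work over $\CC$. Let $V(\dd)$ be the space of forms of multidegree $\dd$ on $X=(\PP^1)^m$, often written in affine coordinates, and let $N=N(\dd)$ be its dimension. A {\it system} is a vector subspace of $V(\dd)$. We write $W_j=W_j(\dd)$ for the system of forms singular at $j$ general points. We call $j$ {\it regular} if $\dim W_j=N-j(m+1)$.

\begin{Thm}[\cite{LP}, Theorem 2.1]\label{LP}
One has $\dim W_j=\max\{0,N-j(m+1)\}$, except when $(\dd;j)$ is $(2,2a;2a+1)$, $(1,1,2a;2a+1)$, $(2,2,2;7)$ or $(1^4;3)$. In these cases the dimension is larger by one.
\end{Thm}

We use this theorem freely. The multidegrees occurring in it will be called {\it special}, and the pairs \eqref{six} {\it exceptional}. Define $\rho=\rho(\dd)$ and $w=w(\dd)$ by
$$N=\rho(m+1)+w,\qquad 1\leq w\leq m+1.$$
We call $\dd$ {\it perfect} if $w=m+1$. The exceptional pairs have $h=\rho$, and $w=1,3,1,1,1,2$ respectively.

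\begin{Def}
Let $J$ be a set of variables. The {\it $J$-jet} of $f$ at a point consists of the values of $f$ and of its first derivatives with respect to the variables in $J$. A system $U$ is:
\begin{itemize}
\item {\it $J$-free}, if it surjects onto the $J$-jets at a general point;
\item {\it uniform}, if it is $J$-free whenever $|J|<\dim U$;
\item {\it finite}, if it is $J$-free for the set of all variables, i.e.\ it defines a generically finite map;
\item {\it nodal}, if it is finite and, for general $P$, some member has a node (a non-degenerate double point) at $P$.
\end{itemize}
The pair $(\dd;h)$ is {\it good} if $h-1$ is regular and $W_{h-1}$ is nodal.
\end{Def}

If $(\dd;h)$ is good, so are the pairs with smaller $h$. Moreover $h$ is regular and, by symmetry, the general member of $W_h$ has nodes at all the $h$ points. Hence $X_\dd$ is not $(h-1)$-weakly defective.

\begin{Thm}\label{CC}
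Let $Z\subset\PP^r$ be irreducible and non-degenerate, of dimension $n$.

{\rm(i)} {\rm(\cite{CC1}, Theorem 1.4; \cite{CC2}, Corollary 2.7)} If $nk+n+k<r$ and $Z$ is not $k$-weakly defective, then $Z$ is $k$-identifiable. The general hyperplane tangent at $k+1$ general points is tangent nowhere else.

{\rm(ii)} {\rm(\cite{CR}, Corollary 4.5; see also \cite{M})} If $nk+n+k=r$ and $Z$ is $k$-identifiable, then its projection from the span of $k$ general tangent spaces is birational onto $\PP^n$.
\end{Thm}

\begin{Rmk}\label{limit}
Suppose that $j$ is regular. We call $U$ a {\it limit} of $W_j$ if it is contained in a point of the closure, in the Grassmannian, of the family of the systems $W_j$. This closure is stable under $GL_2^m$. It contains the system of forms singular at any $j$ points which impose independent conditions.

Being $J$-free, or nodal, is an open condition. It can be checked at a single point, passes to larger systems, and is not affected by a fixed factor. So it passes from a limit to $W_j$. Similarly, if $\dim W_j=m+1$ and some limit is finite but not birational, then $W_j$ is not birational. Indeed, two unramified preimages of a point persist under small deformations.
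\end{Rmk}

We need two lemmas on simple base points. Let $Z$ be an irreducible variety, $\mathcal L$ a line bundle on it, and $\phi:U\to H^0(Z,\mathcal L)^{\oplus c}$ a linear map. We denote by $U^s$ the system of all $f\in U$ such that $\phi(f)$ vanishes at $s$ general points of $Z$. Unless otherwise stated, $c=1$ and $\phi$ is the restriction to $Z$, which is either $X$ or a fiber of a projection $X\to\PP^1$.

\begin{Lem}\label{simple}
Let $U$ be $J$-free, and let $K\subset U$ be the kernel of the $J$-jet at a general point. Assume that $\phi(f)$ vanishes in codimension at least $c$, for every non-zero $f\in K$. If $cs\leq\dim K$, then $U^s$ has codimension $cs$ in $U$ and is $J$-free. If moreover $J$ is the set of all variables, $U$ is nodal and $cs<\dim K$, then $U^s$ is nodal.
\end{Lem}
\begin{proof}
Let $B\subset\PP(K)$ be closed. The set of $(f,z_1,\dots,z_s)\in B\times Z^s$ with $\phi(f)(z_i)=0$ for all $i$ has dimension at most $\dim B+s(\dim Z-c)$. So $B\cap\PP(K^s)$ is empty or has dimension at most $\dim B-cs$. Taking $B=\PP(K)$, we see that the $cs$ conditions are independent on $K$, which gives the first claim. For the second, let $B$ be the set of members whose singularity at the chosen point is not a node.
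\end{proof}

\begin{Lem}\label{nonbir}
Let $m\geq3$, $s\geq2$, and let $U$ be a nodal system of dimension $m+1+s$. Let $Z$ be $X$ or a fiber. Assume that $U|_Z$ is finite on $Z$, and that $\dim U|_Z\geq\dim U-1$. Then $U^s$ has dimension $m+1$, is finite, and is not birational.
\end{Lem}
\begin{proof}
Up to scalars, at most one member of $U$ vanishes on $Z$, and it does not vanish at a general point of $X$. So Lemma \ref{simple} gives the first two claims. Applied to $U$ and to $U|_Z$, it also allows us to assume $s=2$.

Suppose that $U^2$ is birational. Let $Z'\subset X'\subset\PP^{m+2}$ be the images of $Z$ and $X$ under $U$. Then $\dim Z'\geq m-1$, and $Z'$ spans at least a hyperplane. The projection from a general $p\in Z'$ maps $X'$ birationally onto a hypersurface $X_p$, of degree $\delta\geq2$, which has multiplicity $\delta-1$ along the image $Z_p$ of $Z'$. If $\delta\geq3$, then $X_p$ contains the chords of $Z_p$. These fill the span of $Z_p$, in which $Z_p$ has codimension at most $2$. This span has dimension at least $m$, a contradiction.

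So $X'$ lies on an irreducible quadric singular at $p$. No irreducible quadric is singular along all of $Z'$. Hence $X'$ lies on two quadrics, and $\deg X'\leq4$. If $\deg X'=4$, then $X'$ is a complete intersection, singular along $Z'$. Its general curve section is then integral, of arithmetic genus $1$, with at least two singular points, which is absurd. Thus $X'$ has minimal degree $3$, and is a scroll swept out by $(m-1)$-planes. A tangent hyperplane section contains such a plane through the point of contact. As $m-1>m/2$, that point is not a node, contrary to the assumption.
\end{proof}

\section{Degenerations}

In this section $m\geq2$. Except in Proposition \ref{binary}, we write $X=Y\times\PP^1$, with coordinates $(y,t)$, and set
$$\dd=(\ee,d),\qquad H=\{t=0\},\qquad b=N(\ee).$$
The first lemma adds the control of nodes to the splitting method of \cite{AOP}.

\begin{Lem}\label{split}
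Let $U\subset V(\ee,1)$ be the system of forms which are singular at $n_0+n_1$ general points, and whose restriction to $H$ is singular at $\eps\geq0$ general points. Assume that $n_0+\eps$ and $n_1$ are regular for $\ee$, and that
$$u_0=b-m(n_0+\eps)-n_1\geq0,\qquad u_1=b-mn_1-n_0\geq0.$$
Then the conditions defining $U$ are independent, and $U$ specializes to $U_0\oplus tU_1$, where $U_0=W_{n_0+\eps}(\ee)^{n_1}$ and $U_1=W_{n_1}(\ee)^{n_0}$ have dimensions $u_0,u_1$.

If $U_0$ is finite and $u_1>0$, then $U$ and $U|_H$ are finite. If $U_0$ is nodal and $U_1$ is $J$-free for some $J$ with $2|J|>m-1$, then $U$ is nodal.
\end{Lem}
\begin{proof}
A form $f_0+tf_1$ is singular at $(y,0)$ exactly when $f_0$ is singular at $y$ and $f_1(y)=0$. Move $n_0$ points to $t=0$ and $n_1$ points to $t=\infty$. This gives the specialization, and finiteness is seen at a general point $(y,0)$. There, a singular member has quadratic part $q+t\xi$, where $q$ is the quadratic part of $f_0$ and $\xi=df_1$. This is non-degenerate if $q$ is non-degenerate and $\xi$ is not isotropic for the dual form. Isotropic subspaces have dimension at most $(m-1)/2$.
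\end{proof}

\begin{Cor}\label{even}
Let $\dd=(\ee,1)$ and $b=\sigma(m+1)$, and assume that $(\ee;\sigma)$ is good. Then $(\dd;\rho)$ is good. If $W_{\sigma-1}(\ee)^\sigma$ is not birational, which is the case for $m\geq4$, then $W_\rho$ is not birational.
\end{Cor}
\begin{proof}
Here $\rho=2\sigma-1$. Use Lemmas \ref{split} and \ref{simple} with $\eps=0$. For the first claim take $n_0=n_1=\sigma-1$, so that $u_0=u_1=m+1$. For the second take $n_0=\sigma-1$ and $n_1=\sigma$. Then $u_0=m$ and $u_1=1$, so the maps defined by $U_0\oplus tU_1$ and $U_0$ have the same degree. If $m\geq4$, then $\sigma\geq2$ and Lemma \ref{nonbir} applies on $Y$.
\end{proof}

Next comes the Horace method of \cite{AH}, in its plain and differential forms. It was applied to weak defectivity in \cite{M} and \cite{B}.

\begin{Lem}\label{horace}
Let $d\geq2$, let $\ee$ be non-special, and write $b=sm+\eps$ with $0\leq\eps<m$. Let $U\subset V(\ee,d-1)$ be either

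{\rm(i)} the system $W_{j-s}(\ee,d-1)$, or

{\rm(ii)} the system of forms which are singular at $j-s-\eps$ general points, and whose restriction to $H$ is singular at $\eps$ general points.

\noindent Take $Z=H$. If all the conditions defining $U^s$ are independent, then $j$ is regular and $tU^s$ is a limit of $W_j(\dd)$.
\end{Lem}
\begin{proof}
Put $s$ of the $j$ points on $H$. In case (i), the resulting system contains $tU^s$ and has dimension at most $\eps+\dim U^s=N-j(m+1)$.

In case (ii), also put $\eps$ points on $t=\eta^2$, and write $f=\eta^3f_0(y)+tg(y,t)$. At these points the conditions are
$$g+\eta f_0=0,\qquad d_y(g+\eta f_0)=0,\qquad f_0-\eta\,\partial_tg=0.$$
As $\eta\to0$, the whole set of conditions becomes $f_0\in W_s(\ee)^\eps=0$ and $g\in U^s$. These conditions are independent, and $f$ tends to $tg$.
\end{proof}

\begin{Prop}\label{two}
Let $m\geq4$ and $\dd=(\ee,2)$. Assume that $\ee$ is non-special, and that all non-exceptional pairs $(\ee;h)$ with $h\leq\rho(\ee)$ are good. Assume $b>2m^2$ and $w+\lfloor b/m\rfloor\geq3m-1$. Then $(\dd;\rho)$ is good and $W_\rho$ is uniform. If $\dd$ is perfect, then $W_\rho$ is not birational.
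\end{Prop}
\begin{proof}
Take $U$ as in Lemma \ref{horace}(ii) with $j=\rho$, and set $n=\rho-s-\eps$. We have
$$b-\rho-w\geq \frac{m-2}{m+1}\,b-m\geq(m-1)^2.$$
Hence $mn-b=b-\rho-w-(m-1)\eps\geq0$. So $W_n(\ee)=0$, and no non-zero member of $U$ vanishes on $H$. Since $s\geq2m$, we also get $b-n\geq m^2+2$.

Thus we can write $n=n_0+n_1$ so that $u_1=b-n-(m-1)n_1$ lies between $m$ and $2m-2$. Then $n_1\geq4$, and $u_0=w+s-u_1\geq m+1$. The pair $(\ee;n_0+\eps+1)$ is not exceptional, as $b-m(n_0+\eps+1)\geq5$. By Lemma \ref{simple}, $U_0$ is nodal and $U_1$ is finite. So, by Lemma \ref{split}, $U$ is nodal of dimension $w+s$, and $U|_H$ is finite.

The claims on $W_\rho$ follow from Lemmas \ref{simple}, \ref{nonbir} and \ref{horace}. Finally, the analogous system for $j=\rho-1$ contains $U$, hence is nodal, and its subsystem $K$ is $U$. So Lemmas \ref{simple} and \ref{horace} show that $W_{\rho-1}$ is nodal.
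\end{proof}

We come to the main step. It uses a subdivision of the same kind as the toric degeneration of \cite{LP}. Write
$$d=d'+d''+1,\quad d',d''\geq1,\qquad \dd'=(\ee,d'),\quad \dd''=(\ee,d'').$$
Primes will refer to the two {\it pieces} $\dd',\dd''$. Notice that $N=N'+N''$.

\begin{Lem}\label{cut}
Let $j',j''$ be regular for $\dd',\dd''$. Then $j=j'+j''$ is regular for $\dd$, and the following are limits of $W_j(\dd)$:

{\rm(i)} $W_{j'}(\dd')$;

{\rm(ii)} $t^{d'}(U'\oplus tU'')$, for any $U',U''$ in the closures of the $GL_2^{m-1}$-orbits of the restrictions of $W_{j'}(\dd')$ and $W_{j''}(\dd'')$ to a general fiber $Y$.
\end{Lem}
\begin{proof}
Take two general configurations of points $(y_i,\tau_i)$. Place the first at $t=\eta\tau_i$ and the second at $t=\tau_i/\eta$. Write
$$f=\eta^{d'}F'(y,t/\eta)+t^{d'+1}F''(y,\eta t),\qquad F'\in V(\dd'),\ F''\in V(\dd'').$$
For $t=\eta\tau$ we have $\eta^{-d'}f=F'(y,\tau)+O(\eta)$. For $t=\tau/\eta$ we have $t^{-d'-1}f=F''(y,\tau)+O(\eta)$. So the conditions on $(F',F'')$ tend to the independent conditions defining $W_{j'}(\dd')\oplus W_{j''}(\dd'')$. In the coordinate $t/\eta$ this gives (i). In the coordinate $t$, the form $f$ tends to $t^{d'}(F'|_{\tau=\infty}+tF''|_{\tau=0})$. The two configurations can be moved by independent automorphisms of $Y$, so (ii) follows.
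\end{proof}

\begin{Prop}\label{glue}
Assume that $\dd,\dd',\dd''$ are non-special, and that $W_{\rho'}(\dd')$ and $W_{\rho''}(\dd'')$ are uniform. Order the pieces so that $w'\leq w''$. Then:

{\rm(i)} $W_\rho(\dd)$ is uniform.

{\rm(ii)} $(\dd;\rho)$ is good, except possibly when $w'=1$, $w''\in\{1,m+1\}$ and $(\dd';\rho')$ is not good.
\end{Prop}
\begin{proof}
Let $y_1,\dots,y_n$ be the coordinates on $Y$, where $n=m-1$.

(i) We may assume $2\leq w\leq m$. If $w''=m+1$, use Lemma \ref{cut}(i) with $j'=\rho'$ and $j''=\rho''+1$. Otherwise use Lemma \ref{cut}(ii) with $j'=\rho'$ and $j''=\rho''$. The two restrictions are uniform, of dimensions $w'$ and $w''$.

For a set $I$ of variables $y_i$, let $L_I$ be the span of $1$ and $I$. We can take $U'=L_{I'}$ for any $I'$ with $w'-1$ elements. Indeed, move a general point to the origin, multiply the variables in $I'$ by $\eta$ and the others by $\eta^2$, and let $\eta\to0$. Likewise, $U''$ can be any translate of $L_{I''}$, where $|I''|=w''-1$. Now fix $J$ with $|J|=w-1$.

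Suppose $w=w'+w''$. Choose $I',I''$ disjoint, and $y_l\notin I'\cup I''$, so that $J$ is obtained from $I'\cup I''$ by adding $y_l$ or $t$. The monomial system $L_{I'}\oplus ty_l^{e_l}L_{I''}$ is $J$-free.

Suppose $w=w'+w''-m-1$, so that $\rho=\rho'+\rho''+1$. Choose $I',I''$ covering all the $y_i$. Then $I=I'\cap I''$ has $w$ elements. We can arrange that $J$ is obtained from $I\setminus\{y_l,y_{l'}\}$ by adding $y_l$ or $t$, for two distinct $y_l,y_{l'}\in I$. Let $U''$ be the transform of $L_{I''}$ under $y_l\mapsto y_l/(1+y_l)$. A double point at $(y,t)=(0,1)$ imposes independent conditions on $U'\oplus tU''$, and leaves the span of
$$y_l\bigl(1-t(1+y_l)^{e_l-1}\bigr),\qquad y_i\bigl(1-t(1+y_l)^{e_l}\bigr)\quad(y_i\in I,\ i\neq l).$$
Dividing by the generator of index $l'$, one sees that this span is $J$-free.

(ii) If $w'=1$ and $w''\in\{1,m+1\}$, then $W_{\rho'-1}(\dd')$ is a limit of $W_{\rho-1}$, by Lemma \ref{cut}(i). In the other cases use Lemma \ref{cut}(ii) with $j''=\rho''$ and $j'=\rho-1-\rho''$. The systems $W_{j'}(\dd')$ and $W_{j''}(\dd'')$ are uniform. Their dimensions are at least $2$, and add up to at least $n+3$.

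Let $U',U''$ be their restrictions, and take a general point of $Y$ as the origin. The differentials of the members vanishing there contain subspaces $A',A''\subset\CC^n$ of dimensions $p',p''\geq1$, with $p'+p''=n+1$, all of whose Pl\"ucker coordinates are non-zero. Two subspaces with non-zero Pl\"ucker coordinates become transverse after a general diagonal transformation of one of them, as one sees by degenerating it to a coordinate subspace. Apply this to $A',A''$, and to their sections by the coordinate hyperplanes. After rescaling the variables in $U''$, we get that $A'+A''=\CC^n$, and that $A'\cap A''$ is spanned by a form $\xi=\sum\xi_iy_i$ with all $\xi_i\neq0$.

In particular, $U'\oplus tU''$ surjects onto the first order jets at $(0,1)$. Choose $f'\in U'$ and $f''\in U''$ vanishing at the origin, with differential $\xi$. Transform $U''$ by $y_i\mapsto y_i/(1+c_iy_i)$, which changes neither $A''$ nor $\xi$. The quadratic part of $f'-tf''$ at $(0,1)$ becomes
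$$q(y)+\sum c_i\xi_iy_i^2-\xi\cdot\Bigl(t-1+\sum e_ic_iy_i\Bigr),$$
where $q$ does not depend on the $c_i$. It is non-degenerate when $q+\sum c_i\xi_iy_i^2$ is non-degenerate on $\ker\xi$. This holds for general $c_i$, since a general diagonal form is non-degenerate on $\ker\xi$.
\end{proof}

When all degrees are $1$, we use a variant of Lemma \ref{horace} involving two factors.

\begin{Prop}\label{binary}
Let $\dd=(1^m)$, $m\geq8$, and assume that all pairs $(1^{m-2};h)$ with $h\leq\rho(1^{m-2})$ are good. Then $(\dd;\rho)$ is good.
\end{Prop}
\begin{proof}
Put $n=m-2$ and $Z=(\PP^1)^n$, and let $x,y$ be the other two coordinates. Write $b=2^n=s(n+1)+\eps$, with $0\leq\eps\leq n$, and $\nu=\rho-1-s-\eps$. For $m=8,9,10$ the triple $(\rho,s,\eps)$ is $(28,9,1)$, $(51,16,0)$, $(93,28,4)$. Write
$$f=g+\eta^4xyf_3,\qquad g=f_0+xf_1+yf_2,\qquad f_i\in V(1^n).$$
Place $s$ double points at $x=y=\infty$, and $\eps$ at $(x,y)=(\eta^{-3},\eta^{-2})$, leaving $\nu$ general. At the first ones, $f_3$ is singular and $f_1=f_2=0$. At the second ones, the conditions are
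$$f_1+\eta^2f_3=f_2+\eta f_3=f_3-\eta f_0=0,\qquad df_1+O(\eta)=0.$$
Let $U$ be the system of all $g$ singular at $\nu$ general points, such that $f_1$ is singular and $f_2$ vanishes at $\eps$ general points of $Z$. Put $\phi(g)=(f_1,f_2)$. As $\eta\to0$, the conditions become $f_3=0$ and $g\in U^s$. So it suffices to show that $U$ is nodal, of the expected dimension $w+m+1+2s$, and that Lemma \ref{simple} applies with $c=2$.

Regard $g$ as a form on $\PP^2\times Z$. Move $\nu_0,\nu_1,\nu_2$ of the $\nu$ points over the three coordinate points of $\PP^2$. We obtain $U_0\oplus xU_1\oplus yU_2$, where the $U_i$ are defined by general double and simple points, and have expected dimensions
$$u_0=b-\nu-n\nu_0,\quad u_1=b-\nu-n\nu_1-(n+1)\eps,\quad u_2=b-\nu-n\nu_2-\eps.$$
We can make all $u_i\geq n+2$. For $m=8$, take $(\nu_i)=(6,5,6)$. For $m\geq9$, we have $2n\leq s\leq b/8$ and $b-\rho\geq3b/5\geq n^2$. So there are $\nu_1,\nu_2\geq0$ with $n+2\leq u_1,u_2\leq2n+1$. Then $n+2\leq u_0\leq2s+2\leq b-\nu$, and in particular $\nu_0\geq0$.

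Thus the $U_i$ have dimensions $u_i$ and are nodal. At a general point with $x=y=0$ we get all first order jets, and the quadratic parts $q+x\xi_1+y\xi_2$, with $q$ non-degenerate and $\xi_1,\xi_2$ arbitrary. Hence $U$ is nodal, of the expected dimension.

It remains to exclude a non-zero $g\in U$, singular at one more general point, such that $f_1,f_2$ vanish on a common divisor. This is a closed condition on a projective space, so we may specialize the $\nu+1$ points. Move $s$ of them (only $8$, if $m=8$) to $x=y=0$. Then $f_0$ is singular at their images in $Z$ and vanishes at the images of the others, which forces $f_0=0$. So $xf_1+yf_2$ is a reducible multilinear form on $(\PP^1)^{n+1}$, singular at $\mu$ general points. For $m=8$ we have $\mu=11$, counting the point of the second kind. Otherwise $\mu=\rho-2s-\eps$.

The form is a product of two factors in disjoint sets of variables. One of them involves $l$ variables, with $1\leq l\leq(n+1)/2$, and vanishes at no more than $2^l-1$ of the points. The other factor is singular at the remaining points. By Theorem \ref{LP},
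$$\mu\leq\beta(l):=2^l-1+\frac{2^{n+1-l}}{n+2-l}.$$
For $m=8$ this gives $\mu\leq10$, and for $m=9$ it gives $19=\mu\leq18$. For $m\geq10$, the convex function $\beta$ is largest at the endpoint $l=1$, so $\mu<s+2$. But $\rho-3s\geq\eps+2$. This is clear for $m=10$, while for $m\geq11$
$$\rho-3s\geq\frac{(n-5)\,b}{(n+1)(n+3)}-1\geq n+2.$$
In all cases we have a contradiction.
\end{proof}

\section{Proof of the Theorem}

The positive part of Theorem \ref{main}(a) is contained in the following statement.

\begin{Thm}\label{good}
Every non-exceptional pair $(\dd;h)$, $1\leq h\leq\rho$, is good. If $\dd$ is non-special, then $W_\rho$ is uniform.
\end{Thm}
\begin{proof}
We use induction on $N$, the case $m=1$ being clear. It suffices to treat $h=\rho$, or $h=\rho-1$ when $(\dd;\rho)$ is exceptional. For non-special $\dd$, the system $W_\rho$ injects into the first order jets at a general point, so it is $J$-free for some $J$ with $|J|=w-1$. Hence uniformity is automatic if $w\in\{1,m+1\}$, and also, by symmetry, if all the $d_i$ are equal. We first treat a number of particular cases.
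\smallskip

{\it Step 1: explicit systems.} For $m\geq2$ the system $W_0$ is nodal. This settles $(1,1)$, $(1,2)$ and $(1^3)$. If $\sum d_i\geq4$, the forms singular at $(\infty,\dots,\infty)$ include all monomials of degree at most $2$ in $V(\dd)$, so $W_1$ is nodal. This settles $(2,2)$, $(1,1,2)$ and $(1^4)$. Putting the second point at the origin, we also find
\begin{equation}\label{W2}
W_2(1,1,2)=\langle x_1x_2,x_1x_3,x_2x_3,x_3^2\rangle,\qquad W_2(1^4)=\langle x_ix_j:i<j\rangle.
\end{equation}
The first system is $J$-free whenever $|J|=1$, the second whenever $|J|=3$.

The three forms of multidegree $(1^3)$ through five general points meet transversally. Quadratic expressions in them show that $(2,2,2;5)$ is good.

For $(1^6;9)$ we use a code, as in \cite{CGG1}. Let $C\subset\mathbb F_2^6$ be the kernel of a $3\times6$ matrix with distinct non-zero columns. Double points at the $8$ torus-fixed points indexed by $C$ remove the $56$ monomials at Hamming distance at most $1$ from $C$. The remaining exponents form a coset $R$ of $C$. The coordinates restrict to six distinct non-zero linear forms on $C\cong\mathbb F_2^3$. So, identifying $R$ with $C$, the complex affine functions on $R$ are spanned by seven of the eight characters. Hence the system is finite. If $\chi$ is the eighth character, then $\sum_{v\in R}\chi(v)x^v$ is singular at $(1,\dots,1)$. In logarithmic coordinates, its Hessian is the form induced by $\sum\chi(v)z_v^2$ on the affine functions modulo constants, that is on $1^\perp/\langle1\rangle$. So it is non-degenerate.
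\smallskip

{\it Step 2: splitting and cutting.} Corollary \ref{even} settles
$$(1,2,3),\ (1^3,4),\ (1^4,2),\ (1^3,2^2),\ (1^2,2^3),\ (1^7),\ (1^6,2),\ (1^5,2^2).$$
Notice that the pair $(\ee;\sigma)$ in that Corollary is never exceptional, since $b-m\sigma=\sigma$. The pairs $(1,1,2,2;6)$ and $(1^5;4)$ are good by Lemma \ref{split}, with $\eps=0$ and $(n_0,n_1)=(2,3)$ and $(1,2)$ respectively. In the second case we use \eqref{W2}.

Lemma \ref{cut}(i) reduces $(4,4;7)$ to $(4,1;3)$, and $(2,2,4;10)$ to $(2,2,1;4)$. With $d''=1$ and $j''=2$, it reduces the special multidegrees $(2,2a)$ and $(1,1,2a)$ to the case $a=1$.
\smallskip

{\it Step 3: the Horace method.} Consider the following $\dd=(\ee,d)$, with $s,\eps$ as in Lemma \ref{horace}.
$$\begin{array}{c|c|cccc}
\ee&d&\rho&w&s&\eps\\ \hline
(1,2)&2&4&2&2&0\\
(1,2)&4&7&2&2&0\\
(1^3)&2&4&4&2&0\\
(1^3)&3&6&2&2&0\\
(1,2,3)&2&14&2&6&0\\
(1^4,2)&2&20&4&8&0\\
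(1^3,2^2)&2&30&6&12&0\\
(1^7)&2&42&6&16&0\\
(1,4)&4&12&2&3&1\\
(1^5)&2&13&5&5&2\\
(1,2,2)&2&10&4&4&2
\end{array}$$
In each row the pair $(\ee,d-1;\rho-s)$ is good, by induction. The system $K=W_{\rho-s}(\ee,d-1)$ has dimension $w+s-\eps>s$. No non-zero member of $K$ vanishes on $H$, since $W_{\rho-s}(\ee,d-2)=0$ (read $\ee$ for $(\ee,0)$). So $(\dd;\rho)$ is good, by Lemmas \ref{simple} and \ref{horace}(i). Moreover $K$ is $J$-free for $|J|<w$, by Theorem \ref{LP}, induction or \eqref{W2}. When $\eps=0$, the same lemmas show that $W_\rho$ is uniform.

For uniformity in the last three rows, take $U$ as in Lemma \ref{horace}(ii), with $j=\rho$. It is finite, of dimension $w+s$. For $\ee=(1,4)$ this holds because its conditions are among those defining $W_9(1,4,3)$. In the other two rows it follows from Lemma \ref{split}, with $(n_0,n_1)=(1,5)$ and $(0,4)$. The members of $U$ vanishing on $H$ come from $W_8(1,4,2)=0$, from $W_6(1^5)=0$, and from $W_4(1,2,2)$ respectively. The last is a uniform pencil, so for $|J|=3$ it gives no non-zero member with vanishing $J$-jet. Hence Lemma \ref{simple} applies.
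\smallskip

{\it Step 4: the pair $(2^4;16)$.} Let $G\subset V(1^3)$ be a general pencil, with base curve $E$. Six general points of $E$ are general in $Y$, and $W_6(2^3)=S^2G$. The forms in $V(2^3)$ vanishing on $E$ make up the space $I=G\cdot V(1^3)$, of dimension $15$.

Let $U$ be the system of all $f=f_0+tf_1+t^2f_2$ with $f_0\in S^2G$, singular at $9$ general points. It contains $tW_9(2^3,1)$, so it is nodal, and it has dimension $12$. With $\phi(f)=f_1|_E$, the system $U^6$ consists of the forms singular at $15$ points. By Lemma \ref{simple}, it suffices to prove that $f=0$ when $f_0\in S^2G$, $f_1\in I$ and $f$ is singular at $10$ general points.

Move $8$ of these points to $t=\infty$. Then $f_2=0$, and $f_1$ vanishes at $8$ general points. Place the other two at $(p_1,1),(p_2,1)$, and let $g_i\in G$ be the member through $p_i$. Then $f_0(p_i)=0$, so $f_0=\lambda g_1g_2$. Also, $f_0+f_1\in I$ is singular at $p_1,p_2$. These are $8$ independent conditions on $I$, because the products $g_2\ell$ with $\ell(p_2)=0$ are singular at $p_2$ and have arbitrary first order jet at $p_1$, and symmetrically. So $f_1$ lies in a fixed space of dimension $7+1$, and therefore $f_1=0$. Since $g_1g_2$ is smooth at $p_1$, also $\lambda=0$.
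\smallskip

{\it Step 5: all degrees at most $2$.} The previous steps cover all such $\dd$ with $m\leq4$, and $(1^m)$ for $m\leq7$. For $(1^m)$ with $m\geq8$, use Proposition \ref{binary}. Let now $\dd=(\ee,2)$ and $m\geq5$. Proposition \ref{two} applies if $b\geq m(3m-2)$, and also if $(m,b)=(5,54)$, where $w=6$. There remain $b=16,24,36$ for $m=5$; $b=32,48,72$ for $m=6$; $b=64,96$ for $m=7$; and $b=128$ for $m=8$. All these occur in Steps 2 and 3.
\smallskip

{\it Step 6: the largest degree $d$ is at least $3$.} By Step 2, we may assume that $\dd=(\ee,d)$ is non-special. Cut it with $d'=2$ if $d\geq5$ and $\ee$ is one of $(1,2a)$, $(1^3)$, $(1,2,2)$. Otherwise cut it with $d'=1$. Both pieces are non-special, unless $\dd$ is one of
$$(4,4),\ (2,2,4),\ (1,2,3),\ (1,2,4),\ (1,4,4),\ (1^3,3),\ (1^3,4),$$
which have been treated already. So Proposition \ref{glue} concludes, unless $w',w''\in\{1,m+1\}$ and one piece is exceptional with $w=1$.

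This does not happen when $d'=2$. Let $d'=1$. If $w'=m+1$, then $m+1$ divides $2b$, so $b$ is not invertible modulo $m+1$, and $w''\neq1$. If $w'=1$, we are done unless $(\ee,1)$ is exceptional. Then $\ee=(1,2,2)$ and $d\leq4$. For $d=4$ we have $w''=4$, while $(1,2,2,3)$ occurs in Step 3.
\end{proof}

We turn to perfect multidegrees. Here $h=\rho+1$, and $W_\rho$ defines the tangential projection of Theorem \ref{CC}(ii). As in \cite{GM}, we bound its degree by degeneration.

\begin{Prop}\label{perfect}
Let $\dd$ be perfect, $m\geq2$, and not of the form $(1,d)$, $(2,d)$, $(1,1,d)$. Then $W_\rho$ is not birational.
\end{Prop}
\begin{proof}
Suppose that $\dd$ is cut into two perfect non-special pieces. By Lemma \ref{cut}(i) and Remark \ref{limit}, it is enough to prove the claim for one of them.

Let $m\geq4$, so that no perfect multidegree is special. Choose a minimal set $I$ of indices such that $m+1$ divides $\prod_{i\in I}(d_i+1)$. Its size is at most the number of prime factors of $m+1$, counted with multiplicity. If $d_i\neq2$ for some $i\notin I$, we can cut so that $d_i=1$, and Corollary \ref{even} applies. Otherwise $\dd=(\ee,2)$, with $\ee$ non-special and $b\geq(m+1)3^{m-1-|I|}>2m^2$. Then Proposition \ref{two} applies.

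Let $m=3$ and $a_i=d_i+1$. If $4$ divides $a_3$, we can subtract multiples of $2$ from $a_1,a_2$, and then multiples of $4$ from $a_3$. Up to order, we reach $(a_i)=(2,3,4)$, $(3,3,4)$ or $(2,4,4)$. If no $a_i$ is divisible by $4$, we may assume $a_2\equiv a_3\equiv2\pmod4$ and $a_3\geq6$. If $a_1$ is even, subtracting $2$ from the larger of $a_1,a_2$ leads to the previous case. If $a_1$ is odd, the same subtractions as before lead to $(2,3,6)$. No special piece occurs in this process.

So $\dd$ is one of $(1,2,3)$, $(1,2,5)$, $(2,3,2)$, $(3,3,1)$. In the first three cases use Lemma \ref{horace}(i), where $\eps=0$ and $s=2,2,4$. The system $U$ is $W_3(1,2,2)$, $W_6(1,2,4)$ or $W_4(2,3,1)$. It is nodal by Theorem \ref{good}, and the members vanishing on $H$ form a space of dimension $1,0,0$ respectively. So Lemma \ref{nonbir} applies. In the last case, put three double points at torus-fixed points of $Y$. Then $W_3(3,3)$ specializes to the monomial system of a hexagon, which maps $Y$ onto the del Pezzo sextic. Its projection from four general points has degree $2$, so Corollary \ref{even} applies.

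Let $m=2$ and $d_1,d_2\geq3$. By Theorems \ref{good} and \ref{CC}(i), the singularities of a general curve of $W_\rho$ are exactly $\rho$ nodes. Write the curve as $M+F$, where $F$ is the fixed part. If the net is birational, then $M$ is irreducible and rational. If $F=0$, the genus of $M$ is
$$(d_1-1)(d_2-1)-\rho=\tfrac23(d_1-2)(d_2-2)-1>0,$$
since $3$ divides $(d_1-2)(d_2-2)$. If $F\neq0$, then $M$ meets $F$ at one of the nodes, hence by symmetry at all of them. So $M$ is smooth, of bidegree $(1,e)$ say, with $M\cdot F=\rho$ and $2e=M^2>\rho$. But $M\cdot F\geq(d_1-1)e\geq2e$, a contradiction.
\end{proof}

\begin{proof}[Proof of the main Theorem]
Outside the list \eqref{six}, part (a) follows from Theorems \ref{good} and \ref{CC}(i). The ``only if'' part of (b) follows from Proposition \ref{perfect} and Theorem \ref{CC}(ii), together with the defectivity of $(2,2a)$ and $(1,1,2a)$. The remaining assertions are Propositions \ref{exc} and \ref{canon} below.
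\end{proof}

\begin{proof}[Proof of Corollary \ref{curves}]
Near a general point, a non-degenerate curve in $\PP^d$ has a parametrization with coordinates $x^i+O(x^{i+1})$, $i=0,\dots,d$. Replace $x$ by $\eta x$ and divide the $i$-th coordinate by $\eta^i$. Doing so in each factor, we get local parametrizations of $X$ which converge to that of $X_\dd$, uniformly on compact sets, as $\eta\to0$. The independence of double points, the existence of a node, and the existence of two unramified preimages all persist for small $\eta$. So Theorem \ref{CC} applies to $X$ as it does to $X_\dd$.
\end{proof}

\section{Results for small $m$}

\begin{Prop}\label{exc}
For the six pairs \eqref{six}, the variety $X_\dd$ is not $(h-1)$-identifiable.
\end{Prop}
\begin{proof}
The pair $(1^4;3)$ is defective, and $(1^5;5)$ is Proposition 4.1 of \cite{BC}. For $(4,4;8)$ and $(2,2,2;6)$, an elliptic normal curve of degree $2h$ passes through $h$ general points. It is a curve of bidegree $(2,2)$ in the first case, and the base curve of a pencil in $V(1^3)$ in the second. A general point of its span lies in two $h$-secant spaces (\cite{CC2}, Proposition 5.2).

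For $(2,2,4;11)$ put $M=M'=(1,1,2)$, and let $S$ be a general divisor of class $M$. For $(1,1,2,2;7)$ put $M=(1,0,1,1)$, $M'=(0,1,1,1)$, and let $S$ be a general complete intersection of classes $M,M'$. In both cases $\dd=M+M'$ and $N(M)=N(M')=h+1$, so the smooth surface $S$ passes through $h$ general points. The forms of $V(\dd)$ vanishing on $S$ have codimension at most $45-12$, respectively $36-15$, which is $3h$. Since $h$ general tangent spaces to $X_\dd$ are independent, $S$ spans exactly a $\PP^{3h-1}$.

If $X_\dd$ is $(h-1)$-identifiable, then so is $S$. By Theorem \ref{CC}(ii), the net $W$ of hyperplane sections of $S$ singular at $h-1$ general points is then birational. The Koszul complex gives $h^0(S,M)=h^0(S,M')=h$. So there are unique curves $C\in|M|$ and $C'\in|M'|$ on $S$ through these points. The curve $C$ is smooth and irreducible, and by adjunction its genus is $3$, respectively $1$. The only curve of $W$ containing $C$ is $C+C'$. Hence $W$ maps $C$ onto a line. This is impossible, because a birational map of smooth surfaces is birational on each curve that it does not contract.
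\end{proof}

The last statement is classical in nature. We include a proof by Sylvester's catalecticant method.

\begin{Prop}\label{canon}
In the cases listed in Theorem \ref{main}(b), the variety $X_\dd$ is $(h-1)$-identifiable.
\end{Prop}
\begin{proof}
Regard a general point $P\in\PP^{N-1}$ as a linear form on $V(\dd)$. It is a combination of the evaluations at $h$ general points. Suppose $\dd=\ee+\ee'$, with $N(\ee')=h\leq N(\ee)$. Then the pairing $P(fg)$ on $V(\ee)\times V(\ee')$ has rank $h$. So, for {\it any} set $A$ of $h$ points whose span contains $P$, the points of $A$ impose independent conditions on $V(\ee)$, and the forms vanishing on $A$ make up the kernel of the pairing.

For $m=1$ take $\ee=(h)$: the kernel is one form, which determines $A$. For $(1,d)$ take $\ee=(0,h)$: the kernel determines the second coordinates of the points, and the first ones follow by linear algebra. For $(2,2e+1)$ take $\ee=(1,e+1)$: the kernel is a general pencil, whose $2e+2=h$ base points form $A$. For $(1,1,2e+1)$, the choices $\ee=(1,0,e+1)$ and $\ee=(0,1,e+1)$ determine in the same way two projections of $A$. The third coordinates are distinct, so these projections determine $A$.
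\end{proof}

\begin{thebibliography}{CGG2}

\bibitem[AOP]{AOP} H. Abo, G. Ottaviani, C. Peterson, {\it Induction for secant varieties of Segre varieties}, Trans. Amer. Math. Soc. 361 (2009).

\bibitem[AH]{AH} J. Alexander, A. Hirschowitz, {\it Polynomial interpolation in several variables}, J. Algebraic Geom. 4 (1995).

\bibitem[B]{B} E. Ballico, {\it On the non-defectivity and non weak-defectivity of Segre--Veronese embeddings of products of projective spaces}, Port. Math. 63 (2006).

\bibitem[BC]{BC} C. Bocci, L. Chiantini, {\it On the identifiability of binary Segre products}, J. Algebraic Geom. 22 (2013).

\bibitem[BCO]{BCO} C. Bocci, L. Chiantini, G. Ottaviani, {\it Refined methods for the identifiability of tensors}, Ann. Mat. Pura Appl. 193 (2014).

\bibitem[CM1]{CM1} A. Casarotti, M. Mella, {\it From non-defectivity to identifiability}, J. Eur. Math. Soc. 25 (2023).

\bibitem[CM2]{CM2} A. Casarotti, M. Mella, {\it Tangential weak defectiveness and generic identifiability}, Int. Math. Res. Not. (2022).

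\bibitem[CGG1]{CGG1} M. V. Catalisano, A. V. Geramita, A. Gimigliano, {\it Ranks of tensors, secant varieties of Segre varieties and fat points}, Linear Algebra Appl. 355 (2002).

\bibitem[CGG2]{CGG2} M. V. Catalisano, A. V. Geramita, A. Gimigliano, {\it Secant varieties of $\PP^1\times\dots\times\PP^1$ ($n$-times) are not defective for $n\geq5$}, J. Algebraic Geom. 20 (2011).

\bibitem[CC1]{CC1} L. Chiantini, C. Ciliberto, {\it Weakly defective varieties}, Trans. Amer. Math. Soc. 354 (2002).

\bibitem[CC2]{CC2} L. Chiantini, C. Ciliberto, {\it On the concept of $k$-secant order of a variety}, J. London Math. Soc. 73 (2006).

\bibitem[COV1]{COV1} L. Chiantini, G. Ottaviani, N. Vannieuwenhoven, {\it An algorithm for generic and low-rank specific identifiability of complex tensors}, SIAM J. Matrix Anal. Appl. 35 (2014).

\bibitem[COV2]{COV2} L. Chiantini, G. Ottaviani, N. Vannieuwenhoven, {\it On generic identifiability of symmetric tensors of subgeneric rank}, Trans. Amer. Math. Soc. 369 (2017).

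\bibitem[CR]{CR} C. Ciliberto, F. Russo, {\it Varieties with minimal secant degree and linear systems of maximal dimension on surfaces}, Adv. Math. 200 (2006).

\bibitem[GM]{GM} F. Galuppi, M. Mella, {\it Identifiability of homogeneous polynomials and Cremona transformations}, J. Reine Angew. Math. 757 (2019).

\bibitem[LP]{LP} A. Laface, E. Postinghel, {\it Secant varieties of Segre--Veronese embeddings of $(\PP^1)^r$}, Math. Ann. 356 (2013).

\bibitem[MM]{MM} A. Massarenti, M. Mella, {\it Bronowski's conjecture and the identifiability of projective varieties}, Duke Math. J. 173 (2024).

\bibitem[M]{M} M. Mella, {\it Singularities of linear systems and the Waring problem}, Trans. Amer. Math. Soc. 358 (2006).

\end{thebibliography}

\end{document}
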